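\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\bf Jump and Variational Inequalities for Calder\'on--Zygmund Operators with H\"ormander Kernels via Congruent Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in(1,\infty)$, $r\in(2,\infty)$, and $K$ be a kernel on $\rn$, not necessarily of convolution type, which satisfies the usual size condition and H\"ormander's integral condition. This article determines when the truncated singular integrals $\{T_t\}_{t>0}$ with kernel $K$ satisfy the endpoint jump inequality, or the $r$-variational inequality, on $L^p(\rn)$. It is necessary and sufficient that the $T_t$ be uniformly bounded on $L^2(\rn)$ and that the inequality in question hold locally for the constant function $1$. The weak type $(1,1)$ estimates then hold as well. The main step is that the jump inequality is true for every $L^2$-bounded operator of this class once its action on local means is subtracted. This is proved by pairing sums of atoms on congruent cubes with mean oscillations on the same cubes. The applications include an explicit criterion for convolution kernels and the endpoint jump inequality for the Cauchy and the Riesz transforms on Lipschitz graphs.
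\end{abstract}

\section{Introduction}

Let $r\in[1,\infty)$ and $u$ be a complex-valued function on a subset of $\mathbb R$. Its \emph{$r$-variation} is
$$V_r(u):=\sup_{t_0<\cdots<t_m}\Big[\sum_{i=1}^m|u(t_i)-u(t_{i-1})|^r\Big]^{1/r}.$$
For $\lambda\in(0,\infty)$, let $N_\lambda(u)$ be the supremum of all $m$ for which there are $s_1<t_1\le s_2<\cdots\le s_m<t_m$ with $|u(t_i)-u(s_i)|>\lambda$ for every $i$, and put
$$J_\lambda(u):=\lambda[N_\lambda(u)]^{1/2}.$$
We study these quantities for truncated singular integrals with the following kernels, which go back to H\"ormander \cite{H}.

\begin{definition}
A Borel function $K$ on $\{(x,y)\in\rn\times\rn:\ x\ne y\}$ is a \emph{H\"ormander kernel} if, for some constant $C_K$,
\begin{equation}\label{size}
|K(x,y)|\le C_K|x-y|^{-n}
\end{equation}
and, whenever $y\ne z$,
\begin{equation}\label{hor}
\int_{|x-y|\ge2|y-z|}\big[|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\big]\,dx\le C_K.
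\end{equation}
For $f\in L^p(\rn)$ with $p\in[1,\infty)$, let
$$T_tf(x):=\int_{|x-y|>t}K(x,y)f(y)\,dy,$$
and let $\cT f(x)$ be the function $t\mapsto T_tf(x)$ on $(0,\infty)$. The \emph{jump inequality} and the \emph{$r$-variational inequality} on $L^p(\rn)$ are, respectively,
\begin{align}
\sup_{\lambda>0}\|J_\lambda(\cT f)\|_p&\le C\|f\|_p,\label{jump}\\
\|V_r(\cT f)\|_p&\le C\|f\|_p,\label{var}
\end{align}
with $C$ independent of $f$.
\end{definition}

\begin{remark}
\begin{itemize}
\item[(i)] Both inequalities quantify the almost everywhere convergence of $T_tf$ as $t\to0$. If \eqref{jump} holds for all $p\in(1,\infty)$, then so does \eqref{var} for every $r>2$; see \cite{JSW}. Thus \eqref{jump} is the substitute for \eqref{var} at the endpoint $r=2$.
\item[(ii)] The function $K$ is the kernel of an $L^2$-bounded operator if and only if
\begin{equation}\label{L2}
C_T:=\sup_{t>0}\|T_t\|_{L^2\to L^2}<\infty;
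\end{equation}
see \cite[Chapter I, Section 7]{S}.
\end{itemize}
\end{remark}

Variational inequalities were found by L\'epingle \cite{L} for martingales and were brought into ergodic theory and harmonic analysis by Bourgain \cite{B}. Campbell et al.\ \cite{CJRW1,CJRW2} proved \eqref{var} for the Hilbert transform and for homogeneous kernels, and Jones et al.\ \cite{JSW} reached the endpoint \eqref{jump}. Mirek et al.\ \cite{MSZ} obtained \eqref{jump} for convolution kernels with vanishing integrals over annuli under a Dini-type condition. Less is known without translation invariance. Mas and Tolsa \cite{MT} and Mas \cite{M} proved $r$-variational inequalities, $r>2$, for odd $C^2$ kernels on Lipschitz graphs. Chen and Hong \cite{CH} proved \eqref{jump} and \eqref{var} on $L^2(\rn)$ when the integrals of $K$ over annuli vanish in each variable and $K$ is smoother than \eqref{hor} requires. The weighted theories of Hyt\"onen et al.\ \cite{HLP} and of de Fran\c ca Silva and Zorin-Kranich \cite{FZ} take an unweighted variational inequality as a hypothesis.

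These works leave the following problem open: \emph{which Calder\'on--Zygmund operators satisfy \eqref{jump} or \eqref{var}, and is H\"ormander's condition enough smoothness for this?} As far as we know, \eqref{jump} had not been characterized even for smooth kernels, and the sufficiency of \eqref{hor} was unknown even for convolution kernels with vanishing integrals over annuli.

We solve this problem here. For $\ell\in(0,\infty)$ and $x\in\rn$, let $\cK_\ell(x)$ be the function
$$t\longmapsto\int_{t<|x-y|\le\ell}K(x,y)\,dy,\qquad t\in(0,\ell].$$
We show that a H\"ormander kernel satisfies \eqref{jump} if and only if it satisfies \eqref{L2} and
\begin{equation}\label{testJ}
\sup_{\lambda>0}\ \sup_{\text{cube }Q}\frac1{|Q|}\int_QJ_\lambda\big(\cK_{\ell(Q)}(x)\big)\,dx<\infty.
\end{equation}
Likewise, for $r\in(2,\infty)$, it satisfies \eqref{var} if and only if it satisfies \eqref{L2} and
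\begin{equation}\label{testV}
\sup_{\text{cube }Q}\frac1{|Q|}\int_QV_r\big(\cK_{\ell(Q)}(x)\big)\,dx<\infty;
\end{equation}
see Theorem \ref{main} below.

Our argument has points in common with the work of Jia et al.\ \cite{JTYYZ} on John--Nirenberg--Campanato and Hardy-type spaces via congruent cubes. They subtract from $f$ a local polynomial and control the oscillation of the rest on congruent cubes, so that the action of the operator on polynomials is the only obstruction. They then estimate sums of atoms and molecules by duality against these oscillations, rather than by adding norms. Both steps have analogues for jumps. We subtract the action of $T_t$ on the local mean of $f$, and we bound the resulting sum of atoms by pairing each of its generations with an oscillation on congruent cubes; see \eqref{dual} below. What makes this possible is a stopping-time decomposition of $f$ which changes with the scale, but only on cubes of total measure at most $C\lambda^{-2}\|f\|_2^2$.

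Some tools are borrowed. Splitting a family into a small part and a part of bounded variation follows Pisier and Xu \cite{PX} and Mirek et al.\ \cite{MSZ2}. The comparison with dyadic martingales and the treatment of cubes which meet a sphere follow \cite{CJRW2,JSW}.

The article proceeds as follows. Section \ref{s2} proves the jump inequality on $L^2(\rn)$ for modified truncations. In Section \ref{s3}, we give a criterion for boundedness on $L^p(\rn)$, deduce the main theorem, and apply it to convolution kernels and to Lipschitz graphs.

We close this section with notation. Cubes are parallel to the axes. A cube $Q$ has center $z_Q$ and side length $\ell(Q)$, and $f_Q$ is the mean of $f$ on $Q$. We write $\|\cdot\|_p$ for the norm of $L^p(\rn)$, and $a\ls b$ for $a\le Cb$. For $j\in\mathbb Z$, $\cD_j$ is the family of dyadic cubes of side length $2^{-j}$, $E_jf:=\sum_{Q\in\cD_j}f_Q\one_Q$, and $\Delta_j:=E_{j+1}-E_j$. For $I\in\cD_j$, let $\Delta_If:=\one_I\Delta_jf$. The integer $j(t)$ is defined by $2^{-j(t)-1}<t\le2^{-j(t)}$. All families below are left continuous in $t$, so their variations and jump counts are measurable in $x$. We often use the elementary inequalities
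\begin{equation}\label{elem}
N_{\lambda+\mu}(u+v)\le N_\lambda(u)+N_\mu(v),\quad
\lambda^rN_\lambda(u)\le V_r(u)^r,\quad
V_2(u)^2\le2V_1(u)\sup|u|.
\end{equation}

\section{Jump Inequalities for Modified Truncations on $L^2(\rn)$}\label{s2}

Let $K$ be a H\"ormander kernel and $0<\varepsilon<R<\infty$. Then
$$K^{\varepsilon,R}(x,y):=K(x,y)\one_{\{\varepsilon<|x-y|\le R\}}$$
is a H\"ormander kernel with constant at most $C_nC_K$. Indeed, if $|x-y|\ge2|y-z|$ and the cutoffs at $(x,y)$ and $(x,z)$ differ, then $|x-z|$ is comparable to $\varepsilon$ or to $R$, and \eqref{size} applies.

We call $K$ \emph{truncated} if $K=K^{\varepsilon,R}$ for some $\varepsilon$ and $R$. Throughout this section, $K$ is a truncated H\"ormander kernel and $T$ is the integral operator with kernel $K$. Implicit constants depend only on $n$, $C_K$, and $C_T$, and never on $\varepsilon$ or $R$.

\subsection{Oscillations on Congruent Cubes}

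For $j\in\mathbb Z$, let $K_j(x,y):=K(x,y)\one_{\{2^{-j-1}<|x-y|\le2^{-j}\}}$, let $A_j$ be the operator with kernel $K_j$, and put
$$L_j:=\sum_{i\ge j}A_i=T-T_{2^{-j}}.$$
Only finitely many $A_j$ are nonzero. The kernel of $L_j$ vanishes for $|x-y|>2^{-j}$, and $\|L_j\|_{L^2\to L^2}\le2C_T$.

\begin{lemma}\label{pieces}
If $Q\in\cD_j$ and $y,z\in Q$, then
$$\sum_{i\le j}\int_{\rn}\big[|K_i(x,y)-K_i(x,z)|+|K_i(y,x)-K_i(z,x)|\big]\,dx\ls1.$$
\end{lemma}

\begin{proof}
By symmetry, we consider only the first summand. There are $O(1)$ indices $i\le j$ with $2^{-i}<4\sqrt n\,2^{-j}$, and each contributes $O(1)$ by \eqref{size}. For the other indices, let $R_i(y):=\{x:\ 2^{-i-1}<|x-y|\le2^{-i}\}$. Then
$$|K_i(x,y)-K_i(x,z)|\le|K(x,y)-K(x,z)|\one_{R_i(y)}(x)+C2^{in}\one_{R_i(y)\triangle R_i(z)}(x).$$
These annuli $R_i(y)$ are disjoint and lie in $\{|x-y|\ge2|y-z|\}$, and $|R_i(y)\triangle R_i(z)|\ls2^{-in}2^{i-j}$. Summing in $i$ and using \eqref{hor} proves the lemma.
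\end{proof}

The next lemma is the usual splitting into a local part and a tail, as in Cotlar's inequality and in \cite{JTYYZ}. The point is that a different function is allowed at each scale.

\begin{lemma}\label{osc}
Let $\{h_i\}_{i\in\mathbb Z}$ be measurable functions with $|h_i|\le\lambda$, and put
\begin{equation}\label{UG}
U_j:=\sum_{i<j}A_ih_i\quad\text{and}\quad G_j:=U_j+L_jh_j.
\end{equation}
Then $|U_j-E_jG_j|\ls\lambda$ and, for any $Q\in\cD_j$,
$$\int_Q|G_j-E_jG_j|^2\ls\lambda^2|Q|.$$
\end{lemma}

\begin{proof}
Let $Q\in\cD_j$. Lemma \ref{pieces} gives $|U_j(x)-U_j(x')|\ls\lambda$ for $x,x'\in Q$. On $Q$ we have $L_jh_j=L_j(h_j\one_{3Q})$, so $\int_Q|L_jh_j|^2\ls\lambda^2|Q|$. Both assertions follow.
\end{proof}

\begin{definition}
Let $\beta:=T(1)$ and, for $t\in(0,\infty)$, $\kappa_t:=T_t(1)-E_{j(t)}\beta$. The \emph{modified truncations} are
$$\widetilde T_tf:=T_tf-\kappa_tE_{j(t)}f,$$
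and $\widetilde\cT f(x)$ denotes the function $t\mapsto\widetilde T_tf(x)$.
\end{definition}

Lemma \ref{osc} with $h_i\equiv1$, together with \eqref{size}, shows that, for any $t>0$ and any dyadic cube $Q$,
\begin{equation}\label{kappa}
|\kappa_t|\ls1\quad\text{and}\quad\sum_{I\subset Q}\|\Delta_I\beta\|_2^2=\int_Q|\beta-\beta_Q|^2\ls|Q|.
\end{equation}

\subsection{Boundedness of Jumps of Modified Truncations}

We need two more lemmas. The first is L\'epingle's inequality with its endpoint; see \cite{L,PX,B,JSW}.

\begin{lemma}\label{lep}
Let $r\in(2,\infty)$. For any $H\in L^2(\rn)$,
$$\sup_{\lambda>0}\|J_\lambda(\{E_jH\}_j)\|_2\le C\|H\|_2\quad\text{and}\quad\|V_r(\{E_jH\}_j)\|_2\le C_r\|H\|_2.$$
\end{lemma}

\begin{lemma}\label{stop}
Let $f$ be a finite linear combination of Haar functions and $\lambda\in(0,\infty)$. There are finite families $\cS$ and $\cP$ of dyadic cubes, with $\sum_{P\in\cP}|P|\le2^n\lambda^{-2}\|f\|_2^2$, and decompositions
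$$f=s_j+h_j+b_j,\qquad j\in\mathbb Z,$$
with the following properties.
\begin{itemize}
\item[\rm(i)] $s_j=\sum_{S\in\cS,\,\ell(S)\ge2^{-j}}c_S\one_S$, where $\sum_{S\in\cS}|c_S||S|\le\lambda^{-1}\|f\|_2^2$. Moreover, $|s_j-E_jf|\le\lambda$ and $|s_j|\le\sup_i|E_if|$.
\item[\rm(ii)] $|h_j|\le\lambda$, and $h_{j+1}=h_j$ outside the cubes of $\cP\cap\cD_j$. For all sufficiently negative $j$, $h_j$ equals a function $h_{-\infty}$ with $\|h_{-\infty}\|_2\le\|f\|_2$.
\item[\rm(iii)] $b_j=\sum_{P\in\cP,\,\ell(P)\le2^{-j}}a_P$, where $a_P$ is the sum of $\Delta_If$ over those $I$ for which $P$ is the smallest cube of $\cP$ containing $I$. Moreover, $\sum_{P\in\cP}\|a_P\|_1\ls\lambda^{-1}\|f\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $j_0$ with $E_{j_0}f=0$ and let $s_j:=0$ for $j\le j_0$. Recursively, let $s_{j+1}:=E_{j+1}f$ where $|E_{j+1}f-s_j|>\lambda$, and $s_{j+1}:=s_j$ elsewhere. Let $\cS$ consist of the cubes $S\in\cD_{j+1}$, $j\ge j_0$, on which the first case occurs, and let $c_S$ be the value of $s_{j+1}-s_j$ on $S$. Since $|s_j-E_jf|\le\lambda$, we have $\Delta_jf\ne0$ on such a cube, so $\cS$ is finite.

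The numbers $c_S$ are increments of the martingale $\{E_jf\}_j$ between successive stopping times. By orthogonality, $\sum_S|c_S|^2|S|\le\|f\|_2^2$. As $|c_S|>\lambda$, we obtain (i) and $\sum_S|S|\le\lambda^{-2}\|f\|_2^2$. Let $\cP$ be the family of dyadic parents of the cubes of $\cS$.

Let $\tau_j(x)$ be the least $i\ge j$ such that $x$ lies in a cube of $\cP\cap\cD_i$, with $\tau_j(x):=\infty$ if there is none. With $E_\infty f:=f$, put
$$h_j:=E_{\tau_j}f-s_j\quad\text{and}\quad b_j:=f-E_{\tau_j}f.$$
Since $s_i(x)=s_j(x)$ for all integers $i$ with $j\le i\le\tau_j(x)$, we have $|h_j|\le\lambda$. Outside the cubes of $\cP\cap\cD_j$, both $\tau_{j+1}=\tau_j$ and $s_{j+1}=s_j$. For sufficiently negative $j$, $h_j=E_{\tau_j}f$ is an orthogonal projection of $f$. This proves (ii).

Finally, $b_j$ is the sum of $\Delta_If$ over all $I$ contained in some $P\in\cP$ with $\ell(P)\le2^{-j}$, which is the formula in (iii). The $a_P$ are orthogonal, so $\sum_P\|a_P\|_1\le(\sum_P|P|)^{1/2}\|f\|_2$. The proof of Lemma \ref{stop} is complete.
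\end{proof}

We can now prove the main result of this section. It assumes no cancellation of $K$ beyond \eqref{L2}.

\begin{theorem}\label{mod}
For any $f\in L^2(\rn)$,
$$\sup_{\lambda>0}\big\|J_\lambda(\widetilde\cT f)\big\|_2\ls\|f\|_2.$$
\end{theorem}

\begin{proof}
If $f_k\to f$ in $L^2(\rn)$, then $\widetilde T_tf_k(x)\to\widetilde T_tf(x)$ for all $t$ and $x$. Also, $N_\lambda$ is lower semicontinuous under pointwise convergence. By the Fatou lemma, we may therefore assume that $f$ is a finite linear combination of Haar functions.

Fix $\lambda$. Call a family $u=\{u_t(x)\}_{t>0}$ \emph{good} if
$$\int_{\rn}N_{C\lambda}(u)\le C\lambda^{-2}\|f\|_2^2$$
with $C$ depending only on $n$, $C_K$, and $C_T$. We have to show that $\widetilde\cT f$ is good. By \eqref{elem} and Lemma \ref{lep}, the sum of two good families is good, and so is any family of one of the following types:
\begin{itemize}
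\item[(a)] $|u_t|\ls\lambda$;
\item[(b)] $\|V_1(u)\|_1\ls\lambda^{-1}\|f\|_2^2$;
\item[(c)] $\|V_2(u)\|_2\ls\|f\|_2$;
\item[(d)] $u_t=E_{j(t)}H$ with $\|H\|_2\ls\|f\|_2$.
\end{itemize}
Let $A_{i,t}$ be the operator with kernel $K_i(x,y)\one_{\{|x-y|>t\}}$. Using the $i$th decomposition of Lemma \ref{stop} on the $i$th annulus, we write
$$T_tf=\sum_iA_{i,t}h_i+\sum_iA_{i,t}b_i+\sum_iA_{i,t}s_i=:\mathrm I_t+\mathrm{II}_t+\mathrm{III}_t.$$

\emph{The family $\mathrm I$.} Let $U_j$ and $G_j$ be given by \eqref{UG}. For $j=j(t)$, we have $\mathrm I_t=U_j+A_{j,t}h_j$. By \eqref{size} and Lemma \ref{osc}, $\mathrm I_t-E_{j(t)}G_{j(t)}$ is of type (a).

We have $G_j=Th_{-\infty}$ for sufficiently negative $j$, and
$$y_j:=G_{j+1}-G_j=L_{j+1}(h_{j+1}-h_j).$$
Let $\Omega_j:=\bigcup_{P\in\cP\cap\cD_j}3P$. By Lemma \ref{stop}, $y_j$ vanishes outside $\Omega_j$, and
\begin{equation}\label{yj}
\|y_j\|_2\ls\lambda|\Omega_j|^{1/2},\quad\|y_j\|_1\ls\lambda|\Omega_j|,\quad\sum_j|\Omega_j|\ls\lambda^{-2}\|f\|_2^2.
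\end{equation}
The function $m_j:=y_j-E_{j+1}y_j$ is a sum of mean-zero pieces on the congruent cubes of $\cD_{j+1}$ which make up $\Omega_j$. Define the finite sums
$$H_j:=Th_{-\infty}+\sum_{i<j}m_i\quad\text{and}\quad H:=Th_{-\infty}+\sum_im_i.$$
Then $G_j-H_j=\sum_{i<j}E_{i+1}y_i$ is constant on each cube of $\cD_j$, and $E_jm_i=0$ for $i\ge j$. Hence
\begin{equation}\label{doob}
E_jG_j=E_jH+\sum_{i<j}E_{i+1}y_i.
\end{equation}
By \eqref{yj}, the last sum, with $j=j(t)$, is of type (b).

We estimate $H$ by duality. The function $m_j$ is orthogonal to all functions which are constant on the cubes of $\cD_{j+1}$. Using this, Lemma \ref{osc}, and \eqref{yj}, we get
\begin{align}\label{dual}
\|H_{j+1}\|_2^2-\|H_j\|_2^2
&\le2\,\mathrm{Re}\int_{\rn}\overline{m_j}\,H_{j+1}\\
&=2\,\mathrm{Re}\int_{\Omega_j}\overline{m_j}\,(G_{j+1}-E_{j+1}G_{j+1})\ls\lambda^2|\Omega_j|.\notag
\end{align}
Summation in $j$ gives $\|H\|_2^2\ls\|Th_{-\infty}\|_2^2+\|f\|_2^2\ls\|f\|_2^2$. So the first term on the right of \eqref{doob} is of type (d), and $\mathrm I$ is good.

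\emph{The family $\mathrm{II}$.} For $P\in\cP$, let $c_{i,P}(x):=K_i(x,z_P)$ if $2^{-i}\ge4\sqrt n\,\ell(P)$, and $c_{i,P}(x):=0$ otherwise. Then
\begin{align*}
\mathrm{II}_t(x)&=\sum_{P\in\cP}\ \sum_{2^{-i}\ge\ell(P)}\int_{|x-y|>t}[K_i(x,y)-c_{i,P}(x)]a_P(y)\,dy\\
&\quad+\sum_i\sum_{P\in\cP}c_{i,P}(x)\int_{|x-y|>t}a_P(y)\,dy.
\end{align*}
By Lemma \ref{pieces} and \eqref{size}, the $1$-variation of the first term has $L^1$ norm at most $C\sum_P\|a_P\|_1$. This term is thus of type (b).

On expanding $a_P$, the second term becomes $\sum_{m\ge0}\sum_iv_{i,m}(t)$, where
$$v_{i,m}(t):=\sum_{I\in\cD_{i+m}}e_{i,I}(x)\int_{|x-y|>t}\Delta_If(y)\,dy.$$
Here $e_{i,I}:=c_{i,P}$ if $P$ is the smallest cube of $\cP$ containing $I$, and $e_{i,I}:=0$ if there is no such cube. Thus $|e_{i,I}(x)|\ls2^{in}$, and $e_{i,I}(x)=0$ unless $I\subset\{y:\ 2^{-i-2}<|x-y|<2^{1-i}\}$. Let
$$\rho_{i,m}(x):=\Big[2^{in}\int_{B(x,2^{1-i})}|\Delta_{i+m}f|^2\Big]^{1/2}.$$
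The Cauchy--Schwarz inequality gives $V_1(v_{i,m})\ls\rho_{i,m}(x)$.

Since $\Delta_If$ has mean zero, only the cubes which meet the sphere $\{y:\ |x-y|=t\}$ contribute to $v_{i,m}(t)$. Therefore $v_{i,m}(t)=0$ unless $2^{-i-2}<t<2^{1-i}$. The contributing cubes have total measure $O(2^{-in-m})$, so $|v_{i,m}(t)|\ls2^{-m/2}\rho_{i,m}(x)$. For each $t$, at most three indices $i$ contribute. By this and \eqref{elem},
$$\int_{\rn}V_2\Big(\sum_iv_{i,m}\Big)^2\le6\sum_i\int_{\rn}V_2(v_{i,m})^2\ls2^{-m/2}\sum_i\|\Delta_{i+m}f\|_2^2=2^{-m/2}\|f\|_2^2.$$
Taking square roots and summing in $m$, we see that the second term is of type (c). Hence $\mathrm{II}$ is good.

\emph{The family $\mathrm{III}$.} By Lemma \ref{stop}(i),
$$\mathrm{III}_t(x)=\sum_{S\in\cS}c_S\int_{t<|x-y|\le\ell(S)}K(x,y)\one_S(y)\,dy.$$
We have
$$\iint_{|x-y|\le\ell(S)}\frac{|\one_S(x)-\one_S(y)|}{|x-y|^n}\,dx\,dy\ls\int_{|z|\le\ell(S)}\frac{|z|\,\ell(S)^{n-1}}{|z|^n}\,dz\ls|S|.$$
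So replacing $\one_S(y)$ by $\one_S(x)$ changes $\mathrm{III}$ by a family of type (b). With $j=j(t)$, the new family equals
$$\sum_{\ell(S)\ge2^{-j}}c_S\one_S\,[T_t(1)-T_{\ell(S)}(1)]
=\kappa_ts_j-\sum_{\ell(S)\ge2^{-j}}c_S\one_S\kappa_{\ell(S)}+\sum_{i<j}s_i\Delta_i\beta.$$
By \eqref{kappa} and Lemma \ref{stop}(i), $\kappa_ts_j-\kappa_tE_jf$ is of type (a) and the middle sum is of type (b). The last sum is $E_j\Pi$, where $\Pi:=\sum_is_i\Delta_i\beta$. Orthogonality, \eqref{kappa}, and the Carleson embedding theorem give
$$\|\Pi\|_2^2=\sum_i\int_{\rn}|s_i|^2|\Delta_i\beta|^2\ls\Big\|\sup_i|s_i|\Big\|_2^2\ls\|f\|_2^2,$$
so that sum is of type (d). Therefore $\mathrm{III}_t-\kappa_tE_{j(t)}f$ is good. Adding the three families proves Theorem \ref{mod}.
\end{proof}

\section{Jump and Variational Inequalities on $L^p(\rn)$}\label{s3}

In this section, we remove the correction $\kappa_tE_{j(t)}f$ and pass from $L^2(\rn)$ to $L^p(\rn)$. The correction is easiest to handle for bounded $f$, so we first reduce matters to that case.

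\subsection{A Criterion for Boundedness}

As $J_\lambda$ is not subadditive, we replace it by the square of
$$\Phi_\lambda(u):=\lambda^{-1/2}\sup_{t_0<\cdots<t_m}\Big[\sum_{i=1}^m\min\{|u(t_i)-u(t_{i-1})|,\lambda\}^4\Big]^{1/4}.$$
Sorting the increments by size gives
\begin{equation}\label{PhiJ}
J_\lambda(u)\le\Phi_\lambda(u)^2\le\sum_{k\ge0}2^{1-k}J_{2^{-k-1}\lambda}(u).
\end{equation}
Let $\Phi$ be either $\Phi_\lambda$ or $V_r^{1/2}$ with $r>2$. In both cases,
\begin{equation}\label{Phi}
|\Phi(u+v)-\Phi(u)|\le\Phi(v)\le V_2(v)^{1/2}.
\end{equation}

\begin{proposition}\label{crit}
Let $K$ be a truncated H\"ormander kernel and $Ff(x):=\Phi(\cT f(x))$. Suppose that, for any cube $Q$ and any bounded $f$ vanishing outside $Q$,
\begin{equation}\label{local}
\int_Q(Ff)^2\le B|Q|\,\|f\|_\infty.
\end{equation}
Then, for any $p\in(1,\infty)$,
$$\|(Ff)^2\|_{L^{1,\infty}}\ls\|f\|_1\quad\text{and}\quad\|(Ff)^2\|_p\ls\|f\|_p,$$
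with constants depending only on $n$, $p$, $C_K$, and $B$.
\end{proposition}

\begin{proof}
Write $Q^*:=4\sqrt n\,Q$. We use the bound
\begin{equation}\label{apriori}
[Ff(x)]^2\le\int_{\rn}|K(x,y)||f(y)|\,dy
\end{equation}
only qualitatively.

\emph{Step 1.} We show that
\begin{equation}\label{bmo}
\|Ff\|_{\mathrm{BMO}}\ls\|f\|_\infty^{1/2}.
\end{equation}
Fix a cube $Q$ with center $z$ and side length $\ell$, and let $g:=f\one_{\rn\setminus Q^*}$. For $x\in Q$,
\begin{align*}
T_tg(x)-T_tg(z)&=\int_{|x-y|>t}[K(x,y)-K(z,y)]g(y)\,dy\\
&\quad+\int_{\rn}K(z,y)g(y)\big[\one_{\{|x-y|>t\}}-\one_{\{|z-y|>t\}}\big]\,dy.
\end{align*}
By \eqref{hor}, the first term has $1$-variation $O(\|f\|_\infty)$. Split the second according to $2^m\ell\le|y-z|<2^{m+1}\ell$, $m\ge1$. The $m$th piece has $1$-variation $O(\|f\|_\infty)$. It is also $O(2^{-m}\|f\|_\infty)$, since its integrand vanishes unless $||y-z|-t|\le\sqrt n\,\ell$. By \eqref{elem}, $V_2(\cT g(x)-\cT g(z))\ls\|f\|_\infty$. Thus \eqref{Phi} gives
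$$|Ff(x)-Fg(z)|\le F(f\one_{Q^*})(x)+C\|f\|_\infty^{1/2},$$
and \eqref{bmo} follows from \eqref{local} applied on $Q^*$.

\emph{Step 2.} Let $b=\sum_Qb^Q$, where the cubes $Q$ are disjoint, $\sigma:=\sum_Q|Q|<\infty$, and $b^Q$ vanishes outside $Q$, has mean zero, and satisfies $\|b^Q\|_1\le\alpha|Q|$. We show that
\begin{equation}\label{bad}
|\{Fb>\alpha^{1/2}\}|\ls\sigma.
\end{equation}
It is enough to work on $X:=\rn\setminus\bigcup_QQ^*$. In $T_tb^Q(x)$, replace $K(x,y)$ by $K(x,z_Q)$. By \eqref{hor}, the $1$-variation of the total error has $L^1(X)$ norm $O(\alpha\sigma)$. What remains is $\sum_{m\ge1}u_m(t)$, where
$$u_m(t):=\sum_{Q:\ 2^m\ell(Q)\le|x-z_Q|<2^{m+1}\ell(Q)}K(x,z_Q)\int_{|x-y|>t}b^Q(y)\,dy.$$
By \eqref{size}, $\int_XV_1(u_m)\ls\alpha\sigma$. A cube contributes to $u_m(t)$ only if it meets the sphere $\{y:\ |x-y|=t\}$.  Then $|x-z_Q|$ and $2^m\ell(Q)$ are comparable to $t$, so such cubes have total measure $O(2^{-m}t^n)$. Hence $|u_m(t)|\ls2^{-m}\alpha$ and, by \eqref{elem}, $\int_XV_2(u_m)^2\ls2^{-m}\alpha^2\sigma$. The Minkowski and the Chebyshev inequalities now give \eqref{bad}.

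\emph{Step 3.} We prove the weak type estimate. First, if $G\ge0$, $\|G\|_{\mathrm{BMO}}\le\gamma$, and $E:=\{G>\gamma\}$ has finite measure, then
\begin{equation}\label{JN}
|\{G>C_n(k+1)\gamma\}|\ls4^{-k}|E|,\qquad k\ge0.
\end{equation}
Indeed, the maximal dyadic cubes $I$ with $|E\cap I|>2^{-n-1}|I|$ cover almost all of $E$ and have total measure $O(|E|)$. They satisfy $|E\cap I|\le|I|/2$, so $G_I\le3\gamma$. The John--Nirenberg inequality on each $I$ yields \eqref{JN}.

Let $f\in L^1(\rn)$, $\alpha>0$, and $\alpha_k:=2^{-k}\alpha$ for $k\ge0$. Let $g_k$ be the good part in the dyadic Calder\'on--Zygmund decomposition of $f$ at height $\alpha_k$, and put $g_{-1}:=f$ and $d_k:=g_{k-1}-g_k$. The function $d_k$ has the form considered in Step 2, with $2^{n+1}\alpha_k$ in place of $\alpha$ and with $\sigma\le\|f\|_1/\alpha_k$. If $k\ge1$, then also $\|d_k\|_\infty\ls\alpha_k$. From \eqref{bad}, combined for $k\ge1$ with \eqref{bmo} and \eqref{JN}, we get
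$$\big|\{Fd_k>C(k+1)\alpha_k^{1/2}\}\big|\ls2^{-k}\alpha^{-1}\|f\|_1.$$
Since $\|g_k\|_\infty\to0$, \eqref{Phi} and \eqref{apriori} give $Ff\le\sum_{k\ge0}Fd_k$. Thus $|\{Ff>C\alpha^{1/2}\}|\ls\alpha^{-1}\|f\|_1$.

\emph{Step 4.} Let $f\in L^p(\rn)$ and $f^\alpha:=f\one_{\{|f|>\alpha\}}$. Denote by $M$ and $M^\#$ the Hardy--Littlewood and the sharp maximal operators. By \eqref{Phi} and \eqref{bmo},
$$M^\#(Ff)\le C\alpha^{1/2}+2M(Ff^\alpha).$$
Step 3 and the boundedness of $M$ on $L^{2,\infty}(\rn)$ therefore give
$$\big|\{M^\#(Ff)>(C+2)\alpha^{1/2}\}\big|\ls\alpha^{-1}\|f^\alpha\|_1.$$
Integrating against $\alpha^{p-1}\,d\alpha$, we find that $\|M^\#(Ff)\|_{2p}^{2p}\ls\|f\|_p^p$. By \eqref{apriori}, $Ff\in L^{2p}(\rn)$, so the Fefferman--Stein inequality $\|Ff\|_{2p}\ls\|M^\#(Ff)\|_{2p}$ applies. The proof of Proposition \ref{crit} is complete.
\end{proof}

\subsection{Necessary and Sufficient Conditions}

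Here is the main result of the article.

\begin{theorem}\label{main}
Let $K$ be a H\"ormander kernel. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{jump} holds for some $p\in(1,\infty)$;
\item[\rm(ii)] \eqref{jump} holds for every $p\in(1,\infty)$, and $\sup_{\lambda>0}\|J_\lambda(\cT f)\|_{L^{1,\infty}}\le C\|f\|_1$ for all $f\in L^1(\rn)$;
\item[\rm(iii)] \eqref{L2} and \eqref{testJ} hold.
\end{itemize}
For each $r\in(2,\infty)$, the same equivalence is true with $J_\lambda$, \eqref{jump}, and \eqref{testJ} replaced by $V_r$, \eqref{var}, and \eqref{testV}.
\end{theorem}

\begin{proof}
We treat both versions together. Clearly (ii) implies (i).

Assume (i). If $|T_\varepsilon f(x)-T_Rf(x)|>\lambda$, then both $J_\lambda(\cT f(x))$ and $V_r(\cT f(x))$ are at least $\lambda$. So the operators $T_\varepsilon-T_R$ are uniformly of weak type $(p,p)$. Their kernels $K^{\varepsilon,R}$ satisfy \eqref{hor} uniformly. The Calder\'on--Zygmund decomposition, interpolation, and duality (see \cite[Chapter 5]{D}) show that they are uniformly bounded on $L^2(\rn)$. Letting $R\to\infty$ gives \eqref{L2}. Next, if $x\in Q$, then $\cT(\one_{3Q})(x)$ and $\cK_{\ell(Q)}(x)$ differ by a constant on $(0,\ell(Q)]$. Hence (i) and the H\"older inequality give \eqref{testJ} or \eqref{testV}, respectively.

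Assume (iii). Up to a constant in $t$, the family $\cT f(x)$ associated with $K^{\varepsilon,R}$ is the original family on $[\varepsilon,R]$, extended continuously by constants. The same is true of $\cK_\ell(x)$. Thus $K^{\varepsilon,R}$ satisfies (iii) uniformly. By monotone convergence, it suffices to prove (ii) for truncated kernels, with constants depending only on $n$, $p$, $r$, $C_K$, and the constants in (iii). By Proposition \ref{crit} and \eqref{PhiJ}, this reduces to showing that, whenever $Q$ is a cube and $|f|\le\one_Q$,
\begin{equation}\label{goal}
\sup_{\lambda>0}\int_QJ_\lambda(\cT f)\ls|Q|\quad\text{or, respectively,}\quad\int_QV_r(\cT f)\ls|Q|.
\end{equation}

Let $\ell:=\ell(Q)$. By \eqref{size}, the $1$-variation of $\cT f(x)$ on $[\ell,\infty)$ is $O(1)$. So we may restrict $t$ to $(0,\ell]$, where we use
$$T_tf=\widetilde T_tf+\kappa_tE_{j(t)}f.$$

We first consider the product. Cover $Q$ by at most $2^n$ cubes $I\in\cD_{j(\ell)}$. On $I$ we have $E_{j(t)}\beta=\beta_I+E_{j(t)}[(\beta-\beta_I)\one_I]$ for $t\le\ell$. By Lemma \ref{lep} and \eqref{kappa}, the families $\{E_{j(t)}\beta\}_{t\le\ell}$ and $\{E_{j(t)}f\}_{t\le\ell}$ satisfy both bounds in \eqref{goal}. By (iii), $\{T_t(1)\}_{t\le\ell}$ satisfies the relevant bound, and hence so does $\{\kappa_t\}_{t\le\ell}$. Since $|\kappa_t|\ls1$ and $|E_jf|\le1$,
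$$|\kappa_tE_{j(t)}f-\kappa_sE_{j(s)}f|\ls|\kappa_t-\kappa_s|+|E_{j(t)}f-E_{j(s)}f|.$$
So the product satisfies that bound too.

We turn to $\widetilde\cT f$. The first bound in \eqref{goal} follows from Theorem \ref{mod}. For the second, write $\widetilde T_tf=E_{j(t)}Tf+u_t$. Lemma \ref{lep} handles $E_{j(t)}Tf$. Lemma \ref{osc} with $h_i\equiv f$, \eqref{size}, and \eqref{kappa} give $|u_t|\le C_0$ for a constant $C_0$. Theorem \ref{mod} and Lemma \ref{lep} give $\int_{\rn}N_\lambda(u)\ls\lambda^{-2}|Q|$. Sorting increments by size and using $r>2$, we obtain
$$\int_{\rn}V_r(u)^r\le\sum_{2^k\le2C_0}2^{(k+1)r}\int_{\rn}N_{2^k}(u)\ls|Q|.$$
The H\"older inequality now yields \eqref{goal}, and Theorem \ref{main} is proved.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] If $\int_{s<|x-y|<t}K(x,y)\,dy=0$ for all $x$ and $0<s<t$, then $\cK_\ell=0$. In this case \eqref{L2} alone gives \eqref{jump} and \eqref{var}. In contrast to \cite{CH}, neither cancellation in the other variable nor smoothness beyond \eqref{hor} is then needed.
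\item[(ii)] Condition \eqref{L2} can be checked by the $T(1)$ theorem of David and Journ\'e \cite{DJ}, which Li \cite{Li} has recently extended to Dini kernels. For such kernels, Theorem \ref{main} also characterizes the unweighted hypothesis of \cite{FZ}.
\item[(iii)] Rough homogeneous kernels, as in \cite{CJRW2,JSW}, need not satisfy \eqref{size} or \eqref{hor}. Theorem \ref{main} makes no assertion about them.
\end{itemize}
\end{remark}

\subsection{Convolution Kernels and Lipschitz Graphs}

For convolution kernels, the criterion involves only one function of one variable.

\begin{corollary}\label{conv}
Let $K(x,y)=k(x-y)$ be a H\"ormander kernel, $p\in(1,\infty)$, and $r\in(2,\infty)$. Let $\eta$ be a function on $(0,\infty)$ with $\eta(t)-\eta(s)=\int_{s<|z|\le t}k(z)\,dz$ for $s<t$. Then \eqref{jump} holds if and only if $\sup_{\lambda>0}J_\lambda(\eta)<\infty$, and \eqref{var} holds if and only if $V_r(\eta)<\infty$.
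\end{corollary}

\begin{proof}
Since $\cK_\ell(x)=\eta(\ell)-\eta$ on $(0,\ell]$, the two conditions are exactly \eqref{testJ} and \eqref{testV}. Each implies that $\eta$ is bounded. By the theorem of Benedek, Calder\'on, and Panzone \cite{BCP} (see also \cite[Chapter 5]{D}), a convolution kernel with \eqref{size}, \eqref{hor}, and bounded integrals over annuli satisfies \eqref{L2}. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
Let $\psi$ be a nonzero smooth function supported in $(0,1)$, and let $k$ be the radial kernel with $\eta(t)=\sum_{m\ge1}a_m\psi(\log t-m)$. It is a smooth standard kernel and satisfies \eqref{L2} whenever $\{a_m\}$ is bounded. By Corollary \ref{conv}, \eqref{var} holds exactly when $\{a_m\}\in\ell^r$, and \eqref{jump} exactly when $\{a_m\}\in\ell^{2,\infty}$. So the testing conditions cannot be dropped. The choice $a_m=m^{-1/2}\log m$ shows that \eqref{var} can hold for all $r>2$ while \eqref{jump} fails.
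\end{remark}

We finish with singular integrals on Lipschitz graphs, truncated in the parameter space. Their $L^2$ theory goes back to Coifman, McIntosh, and Meyer \cite{CMM}.

\begin{corollary}\label{graph}
Let $\Gamma:\rn\to\mathbb R^d$ be Lipschitz, and let $k\in C^1(\mathbb R^{n+d}\setminus\{0\})$ be odd with $|k(X)|+|X||\nabla k(X)|\ls|X|^{-n}$. Then
$$K(x,y):=k\big(x-y,\Gamma(x)-\Gamma(y)\big)$$
satisfies \eqref{jump} and \eqref{var} for all $p\in(1,\infty)$ and $r\in(2,\infty)$, together with the weak type $(1,1)$ estimates.
\end{corollary}

\begin{proof}
The kernel $K$ is an antisymmetric standard kernel, and in particular a H\"ormander kernel. Fix a cube $Q$ and let $\ell:=\ell(Q)$. For $x\in Q$, $\cK_\ell(x)$ depends only on the increments of $\Gamma$ in $3Q$. Multiplying $\Gamma-\Gamma(z_Q)$ by a cutoff, we may thus assume that $\Gamma$ has compact support and $\|\nabla\Gamma\|_2^2\ls|Q|$. Put
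$$g_z(x):=k\big(z,\Gamma(x)-\Gamma(x-z)\big)-k(z,0),\qquad w_z(x):=\tfrac12[g_z(x)-g_z(x+z)].$$
Since $k$ is odd, $g_{-z}(x)=-g_z(x+z)$. Hence, for $x\in Q$, $\cK_\ell(x)$ is the function $t\mapsto W_t(x)$, where $W_t:=\int_{t<|z|\le\ell}w_z\,dz$.

The function $k(z,\cdot)$ has Lipschitz constant $O(|z|^{-n-1})$. Recall that, for $g\in L^2(\rn)$,
$$\int_{\rn}|\xi||\widehat g(\xi)|^2\,d\xi=c_n\iint\frac{|g(x)-g(y)|^2}{|x-y|^{n+1}}\,dx\,dy.$$
Applying this to $g_z$ and to $\Gamma-\Gamma(\cdot-z)$, we get
$$\int_{\rn}|\xi||\widehat{g_z}(\xi)|^2\,d\xi\ls|z|^{-2n-2}\int_{\rn}|\xi|\min\{1,|z||\xi|\}^2|\widehat\Gamma(\xi)|^2\,d\xi.$$
Let
$$\gamma_z(\xi):=|z|^n(|z||\xi|)^{1/2}|\widehat{g_z}(\xi)|,\qquad\gamma(\xi)^2:=\int_{\rn}\gamma_z(\xi)^2\frac{dz}{|z|^n},$$
and $\theta(s):=\min\{s^{1/2},s^{-1/2}\}$. Then
\begin{equation}\label{fourier}
\|\gamma\|_2^2\ls\|\nabla\Gamma\|_2^2\ls|Q|\quad\text{and}\quad|\widehat{w_z}(\xi)|\ls|z|^{-n}\theta(|z||\xi|)\gamma_z(\xi).
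\end{equation}
By the Cauchy--Schwarz inequality, $\int_{\rn}|\widehat{w_z}(\xi)|\,dz\ls\gamma(\xi)$. So $\|W_t\|_2^2\ls|Q|$, and $W_t$ has a limit $W$ in $L^2(\rn)$ as $t\to0$. In particular, for the original kernel and its transpose,
$$\int_Q\Big|\int_{t<|x-y|\le\ell(Q)}K(x,y)\,dy\Big|^2dx\ls|Q|$$
uniformly in $Q$ and $t$. For a standard kernel, this implies \eqref{L2} by the $T(1)$ theorem in the form of \cite[Chapter VII, Section 3.4]{S}.

It remains to check \eqref{testJ} and \eqref{testV}. Take $\phi\in C_c^\infty(\rn)$ with integral $1$, and let $\phi_t:=t^{-n}\phi(\cdot/t)$ and $t_j:=2^{-j}\ell$ for $j\ge0$. For $t\in(t_{j+1},t_j]$, write
$$W_t=\phi_{t_j}*W+(W_{t_j}-\phi_{t_j}*W)+(W_t-W_{t_j}).$$
By \cite[Theorem 1.1]{JSW}, Lemma \ref{lep} remains true with $\{\phi_{t_j}*H\}_j$ in place of $\{E_jH\}_j$. This handles the first family. For the second, \eqref{fourier} and the Cauchy--Schwarz inequality give
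\begin{align*}
|\widehat{W_t}(\xi)-\widehat\phi(t\xi)\widehat W(\xi)|
&\le|1-\widehat\phi(t\xi)|\int_{|z|>t}|\widehat{w_z}(\xi)|\,dz+|\widehat\phi(t\xi)|\int_{|z|\le t}|\widehat{w_z}(\xi)|\,dz\\
&\ls\theta(t|\xi|)\gamma(\xi).
\end{align*}
Hence $\sum_j\|W_{t_j}-\phi_{t_j}*W\|_2^2\ls|Q|$, which controls the $2$-variation of that family. On $(t_{j+1},t_j]$, the third family and its $1$-variation are bounded by $\rho_j:=\int_{t_{j+1}<|z|\le t_j}|w_z|\,dz$. So its $2$-variation is $O((\sum_j\rho_j^2)^{1/2})$, and \eqref{fourier} gives
$$\sum_j\|\rho_j\|_2^2\ls\int_{\rn}|z|^n\|w_z\|_2^2\,dz\ls|Q|.$$
Thus \eqref{testJ} and \eqref{testV} hold, and Theorem \ref{main} proves the corollary.
\end{proof}

\begin{remark}
Corollary \ref{graph} covers the Cauchy transform on Lipschitz curves and the Riesz transforms on Lipschitz graphs of any slope and codimension. Compared with the $r$-variational estimates of \cite{MT,M}, it reaches the endpoint \eqref{jump} and requires one derivative of $k$ instead of two.
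\end{remark}

\end{document}
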